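# Global boundedness for a competition system with advection, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gai, Wang and Yan proved that a Lotka–Volterra competition system with advection has global bounded classical solutions on an interval. We give a one-page proof of the a priori estimate behind this theorem, using only the weak maximum principle and calculus. One comparison with a parabola is applied twice: to the second species, and to a primitive of the first. This replaces the $L^p$–$L^q$ semigroup estimates, energy estimates and Moser iteration of earlier arguments. The standard local theory is proved in an appendix.

## 1. The theorem and earlier proofs

Consider

$$
\begin{cases}
u_t=\big(D_1u_x+\chi u\phi(v)v_x\big)_x+(a_1-b_1u-c_1v)u, & 0<x<L,\ t>0,\\
\tau v_t=D_2v_{xx}+(a_2-b_2u-c_2v)v, & 0<x<L,\ t>0,\\
u_x=v_x=0, & x=0,L,\ t>0,\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0.
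\end{cases}\tag{1}
$$

Here $D_1,D_2,\tau>0$, $\chi\in\mathbb R$, $a_i,b_i,c_i\ge0$ and $\phi\in C^5(\mathbb R)$.

**Theorem.** *Let $u_0,v_0\in H^1(0,L)$ be nonnegative and not identically zero. Then (1) has a unique global classical solution with*

$$(u,v)\in C\big([0,\infty);H^1(0,L)\times H^1(0,L)\big).$$

*Both components are positive for $t>0$ and belong to $C^{2+\alpha,1+\alpha}_{\rm loc}([0,L]\times(0,\infty))$ for every $\alpha\in(0,1)$. If $b_1,c_2>0$, they are bounded on $[0,L]\times[0,\infty)$.*

This contains the main global existence theorem of Gai, Wang and Yan [1, Theorem 2.5], which is stated for $\chi>0$, positive data and $\alpha<1/4$. The conditions $\tau,b_1,c_2>0$ are implicit there; see Section 3.

### Previously known proofs

The proof in [1] first bounds $\int u$ and $\sup v$. It then has four stages:

1. $v_x\in L^q$, from smoothing estimates for the Neumann heat semigroup.
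2. $u\in L^p$, from energy estimates.
3. $v_x\in L^\infty$, from the semigroup again.
4. $u\in L^\infty$, from the Gagliardo–Nirenberg inequality and Moser–Alikakos iteration.

Wang, Yang and Yu [2, §2] also treat the one-dimensional case by semigroup estimates and Moser iteration. The corresponding results for the one-dimensional Keller–Segel system are due to Osaki and Yagi [3] and to Hillen and Potapov [4].

The shortest earlier route I know adapts the argument of Bellomo, Bellouquid, Tao and Winkler [5, Lemma 3.2]; see also [6, §4]. It avoids iteration, but uses:

- Duhamel's formula for both equations;
- three smoothing estimates [7, Lemma 1.3], for $\nabla e^{t\Delta}$, $e^{t\Delta}\nabla\cdot$ and $e^{t\Delta}$;
- interpolation between suitably chosen Lebesgue exponents.

Recent work treats harder relatives of (1) with heavier tools. Cao and Fuest [8] handle critical quasilinear systems through Hölder regularity of the mass function. Shi, Wang and Yang [9] handle the chemotaxis–consumption system in all dimensions through entropy estimates and rescaling.

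### What is new

The contribution is the proof. Both $v$ and a primitive $U$ of $u$ are *bounded* solutions of forced heat equations. The slope of such a solution is at most of the order of the square root of the forcing. With $M\approx\sup u$ and $P\approx\sup|v_x|$, the two forcings have sizes $M$ and $MP$. Hence

$$P\lesssim\sqrt M,\qquad M\lesssim\sqrt{MP},$$

and so $M$ and $P$ are bounded. The estimate needs no heat kernel, Duhamel formula, Sobolev inequality or choice of exponents.

The ingredients are classical. The square-root bound is a parabolic form of Landau's inequality. Kanel' [10] used it to close sublinear estimates for reaction–diffusion systems without cross-diffusion. So did Fellner, Morgan and Tang [11, Lemma 1.1], who derive it from Green function bounds. We prove it by the reflection device of Kruzhkov [12] and Brandt [13]; compare [14, §3.4]. The use of the cumulative mass in chemotaxis goes back to Jäger and Luckhaus [15]. I have not seen these ingredients combined to prove boundedness for (1).

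## 2. Proof of the theorem

Write

$$J=\chi u\phi(v)v_x,\qquad f=(a_1-b_1u-c_1v)u,\qquad g=(a_2-b_2u-c_2v)v.$$

Extend $u$ and $v$ to even, $2L$-periodic functions of $x$. By the boundary conditions, classical solutions of (1) correspond to even periodic classical solutions of

$$u_t-D_1u_{xx}=J_x+f,\qquad \tau v_t-D_2v_{xx}=g\qquad(x\in\mathbb R).\tag{2}$$

As in the earlier proofs, we start from the standard local theory. It is usually quoted from Amann [16]. The appendix proves it in exactly the following form.

**Local theory.** *Problem (1) has a unique maximal classical solution in $C([0,T_*);H^1\times H^1)$, where $0<T_*\le\infty$. For $0<t<T_*$ it has the positivity and regularity stated in the theorem. If $u$, $v$ and $v_x$ stay bounded as $t\uparrow T_*$, then $T_*=\infty$.*

The a priori estimate rests on one lemma.

**Lemma.** *Let $\tau,d,A,F>0$ and $K\ge0$. Suppose that $w\in C^{2,1}(\mathbb R\times[t_0,T])$ satisfies*

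$$|w|\le A,\qquad |\tau w_t-dw_{xx}|\le F,\qquad |w_x(\cdot,t_0)|\le K.$$

*Then $|w_x|\le K+\sqrt{2AF/d}$ on $\mathbb R\times[t_0,T]$.*

*Proof.* Fix $x$ and let $h=\sqrt{2Ad/F}$. For $(y,t)\in[0,h]\times[t_0,T]$ put

$$z(y,t)=\frac{w(x+y,t)-w(x-y,t)}2,\qquad q(y)=Ky+\frac F{2d}\,y(2h-y).$$

Then $|\tau z_t-dz_{yy}|\le F=-dq''$. On the sides and bottom of the rectangle,

$$z(0,t)=0=q(0),\qquad |z(h,t)|\le A\le q(h),\qquad |z(y,t_0)|\le Ky\le q(y).$$

The weak maximum principle, applied to $q\pm z$, gives $|z|\le q$. Divide by $y$ and let $y\downarrow0$ to obtain

$$|w_x(x,t)|\le q'(0)=K+\sqrt{2AF/d}.\qquad\blacksquare$$

*Proof of the theorem.* Assume first that $b_1,c_2>0$.

**Step 1: the logistic bounds.** We have $\tau v_t-D_2v_{xx}\le(a_2-c_2v)v$. By the Cauchy–Schwarz inequality, the mass $\mu(t)=\int_0^Lu\,dx$ satisfies $\mu'\le a_1\mu-b_1\mu^2/L$. Comparison with constants gives

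$$v\le V:=\max\Big\{\max v_0,\frac{a_2}{c_2}\Big\},\qquad \mu\le m:=\max\Big\{\mu(0),\frac{a_1L}{b_1}\Big\}.\tag{3}$$

Fix $t_0\in(0,T_*)$. For $T\in(t_0,T_*)$ set

$$M=1+\max_{\mathbb R\times[t_0,T]}u,\qquad P=1+\max_{\mathbb R\times[t_0,T]}|v_x|.$$

Below, $C,C_1,C_2$ are positive constants independent of $T$. By (3), for $t_0\le t\le T$,

$$|g|\le CM,\qquad |J|\le CMP,\qquad \int_0^L|f|\,dx\le(a_1+b_1M+c_1V)\,m\le CM.\tag{4}$$

**Step 2: the lemma for $v$.** Taking $A=V$ and $F=CM$ gives

$$P\le1+\max|v_x(\cdot,t_0)|+\sqrt{2VCM/D_2}\le C_1\sqrt M.\tag{5}$$

**Step 3: the lemma for a primitive of $u$.** For a continuous, even, $2L$-periodic function $\psi$, let

$$(I\psi)(x)=\int_0^x\psi-\frac xL\int_0^L\psi.$$

This function is odd and $2L$-periodic. On $[0,L]$ it equals $(1-\frac xL)\int_0^x\psi-\frac xL\int_x^L\psi$. Hence $|I\psi|\le\int_0^L|\psi|$ everywhere.

Put $U=Iu$, so that $|U|\le m$ and $U_x=u-\mu/L$. Apply $I$ to the first equation of (2). The flux $D_1u_x+J$ vanishes at $0$ and $L$, so

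$$U_t-D_1U_{xx}=J+If.$$

By (4), the right side is at most $2CMP$ in absolute value. The lemma gives

$$M\le1+\frac mL+\max|U_x(\cdot,t_0)|+\sqrt{4mCMP/D_1}\le C_2\sqrt{MP}.\tag{6}$$

**Conclusion.** By (6) and (5), $M\le C_2^2P\le C_1C_2^2\sqrt M$. Therefore

$$M\le C_1^2C_2^4,\qquad P\le C_1^2C_2^2.$$

These bounds do not depend on $T$. So $T_*=\infty$, and the solution is bounded for $t\ge t_0$. It is bounded for $t\le t_0$ by continuity.

Finally, let $b_1$ or $c_2$ vanish, and suppose that $T_*<\infty$. Then (3) holds with $V=e^{a_2T_*/\tau}\max v_0$ and $m=e^{a_1T_*}\mu(0)$. The rest of the argument is unchanged and contradicts $T_*<\infty$. ∎

## 3. Remarks on the statements in [1]

The first two remarks show that our hypotheses lose nothing from [1, Theorem 2.5]. The third concerns a separate claim of that paper.

**The conditions $b_1,c_2>0$.** The standing assumption of [1] is that $a_1/a_2$ lies strictly between $b_1/b_2$ and $c_1/c_2$. This presupposes $c_2>0$.

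The proof in [1] also uses $b_1>0$, and boundedness fails without it. Take

$$b_1=0,\quad c_1=2,\quad a_1=a_2=b_2=c_2=1,\qquad u_0\equiv2,\quad v_0\equiv\tfrac14.$$

The standing assumption holds. The solution is independent of $x$ and satisfies $u'=(1-2v)u$, $\tau v'=(1-u-v)v$. The region $\{u\ge2,\ 0<v\le\frac14\}$ is invariant, so $u\ge2e^{t/2}$.

**The case $\tau=0$.** The introduction of [1] allows $\tau=0$, but the local theorem used to prove Theorem 2.5 assumes $\tau>0$.

For $\tau=0$ a positive solution need not exist. The second equation gives $\int_0^L(a_2-b_2u-c_2v)v\,dx=0$. If $\min u_0>a_2/b_2$, this forces $v\equiv0$ for small $t$.

The bound itself survives. If $b_1,c_2>0$, Section 2 applies to every nonnegative classical solution with $\tau=0$. Indeed, evaluating the second equation at a maximum of $v$ gives $v\le a_2/c_2$. The lemma remains true because $q\pm z$ is then concave in $y$ and nonnegative at $y=0,h$.

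**The transition-layer theorem.** Theorem 5.4 of [1] is independent of the global existence theorem, and it cannot hold as stated. It asserts, for *every* $\xi$ in an open interval, the existence of Neumann solutions of

$$\epsilon v''+(a_2-b_2\lambda_\epsilon e^{-rv}-c_2v)v=0$$

with $v(0)\to\xi$, $v(L)\to0$ and $b_2\lambda_\epsilon\to(a_2-c_2\xi)e^{r\xi}$ as $\epsilon\to0$. Multiplying by $v'$, integrating over $(0,L)$ and letting $\epsilon\to0$ gives Maxwell's equal-area condition

$$E(\xi):=\int_0^\xi\big[a_2-c_2s-(a_2-c_2\xi)e^{r(\xi-s)}\big]s\,ds=0.$$

But $E$ is entire and $E(a_2/c_2)>0$, so its zeros are isolated.

## Appendix. The local theory

This is the usual contraction argument, included so that nothing is taken from [1].

We work in the Sobolev spaces $H^s$ of $2L$-periodic functions. For $s>1/2$, $H^s$ is an algebra and embeds in the continuous functions. Let $S_1(t)=e^{tD_1\partial_x^2}$ and $S_2(t)=e^{t(D_2/\tau)\partial_x^2}$. On bounded time intervals, Parseval's identity gives

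$$\|S_i(t)w\|_{H^{s+\theta}}\le Ct^{-\theta/2}\|w\|_{H^s}\qquad(\theta\ge0).\tag{7}$$

The singularity is integrable when $\theta<2$. Every classical solution in $C([0,T];H^1\times H^1)$ satisfies

$$
\begin{aligned}
u(t)&=S_1(t)u_0+\int_0^tS_1(t-\sigma)(J_x+f)(\sigma)\,d\sigma,\\
v(t)&=S_2(t)v_0+\frac1\tau\int_0^tS_2(t-\sigma)g(\sigma)\,d\sigma.
\end{aligned}\tag{8}
$$

**Existence, uniqueness and continuation.** Let $X=H^{3/4}\times H^1$. The map $(u,v)\mapsto(J,f,g)$ from $X$ to $(L^2)^3$ is Lipschitz on bounded sets. Use (7) with $\theta=7/4$ for $u$ and $\theta=1$ for $v$. It shows that the right side of (8) is a contraction on a ball of $C([0,T];X)$, for a time $T>0$ depending only on a bound for $\|(u_0,v_0)\|_X$.

Hence (8) has a unique maximal solution in $C([0,T_*);X)$, and its norm is unbounded if $T_*<\infty$. By uniqueness it is even.

Suppose that $T_*<\infty$ and that $u,v,v_x$ stay bounded as $t\uparrow T_*$. Then $J,f,g$ are bounded in $L^2$. By (7) and (8), $(u,v)$ is bounded in $X$, a contradiction.

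**Regularity for $t>0$.** Write $CH^s=C((0,T_*);H^s)$. Suppose that $u,v\in CH^s$ with $3/4\le s\le5$, and let $k=\lceil s\rceil$. We may restart (8) at any positive time.

Since $g\in CH^s$ and $k+1<s+2$, (7) gives $v\in CH^{k+1}$. Since $\phi\in C^5$, we get $\phi(v)v_x\in CH^k$. Thus $J_x+f\in CH^{s-1}$, and (7) gives $u\in CH^{s+1/2}$.

After finitely many steps, $u,v\in CH^5$. Then (2) gives $u_t,v_t\in CH^3$, and differentiating (2) in $t$ gives $u_{tt},v_{tt}\in CH^1$. So $u_t,v_t,u_{xx},v_{xx}$ are $C^1$ in $(x,t)$, which implies the stated Hölder regularity. Evenness and periodicity give the boundary conditions.

**Continuity of $u$ in $H^1$ at $t=0$.** Dominated convergence in Parseval's identity gives $t^{3/8}\|S_2(t)v_0\|_{H^{7/4}}\to0$ as $t\downarrow0$. The integral term for $v$ in (8) is bounded in $H^{7/4}$ by (7). Therefore

$$\|v_x(t)\|_{H^{3/4}}=o(t^{-3/8}).\tag{9}$$

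Since $H^{3/4}$ is an algebra, $\|(J_x+f)(t)\|_{H^{-1/4}}=o(t^{-3/8})$. Now (7) with $\theta=5/4$ yields

$$\|u(t)-S_1(t)u_0\|_{H^1}\le o(1)\int_0^t(t-\sigma)^{-5/8}\sigma^{-3/8}\,d\sigma=o(1).$$

Hence $u(t)\to u_0$ in $H^1$.

**Positivity.** Let $T<T_*$. On $(0,T]$, each of $u$ and $v$ solves an equation of the form

$$w_t=(dw_x+\beta w)_x+cw.$$

Here $d>0$, $c$ is bounded, and $|\beta|\le Ct^{-3/8}$ by (9). Testing with the negative part $w_-$ gives

$$\frac{d}{dt}\int_0^Lw_-^2\,dx\le Ct^{-3/4}\int_0^Lw_-^2\,dx.$$

Since $w_-(\cdot,0)=0$, Gronwall's inequality gives $w\ge0$. By continuity, $w(\cdot,t)\not\equiv0$ for small $t$. The strong maximum principle then gives $w>0$ for all $t\in(0,T]$. ∎

## References

1. C. Gai, Q. Wang, J. Yan, *Global existence and steady states of a two competing species Keller–Segel chemotaxis model*, arXiv:1401.1445 (listed there as *Qualitative analysis of a Lotka–Volterra competition system with advection*).
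2. Q. Wang, J. Yang, F. Yu, *Global well-posedness of advective Lotka–Volterra competition systems with nonlinear diffusion*, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2019.10; arXiv:1605.05308.
3. K. Osaki, A. Yagi, *Finite dimensional attractor for one-dimensional Keller–Segel equations*, Funkcial. Ekvac. 44 (2001), 441–469.
4. T. Hillen, A. Potapov, *The one-dimensional chemotaxis model: global existence and asymptotic profile*, Math. Methods Appl. Sci. 27 (2004), 1783–1801.
5. N. Bellomo, A. Bellouquid, Y. Tao, M. Winkler, *Toward a mathematical theory of Keller–Segel models of pattern formation in biological tissues*, Math. Models Methods Appl. Sci. 25 (2015), 1663–1763.
6. J. Lankeit, Y. Wang, *Global existence, boundedness and stabilization in a high-dimensional chemotaxis system with consumption*, arXiv:1608.07991.
7. M. Winkler, *Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model*, J. Differential Equations 248 (2010), 2889–2905.
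8. X. Cao, M. Fuest, *Absence of critical mass phenomena in one-dimensional critical quasilinear Keller–Segel systems*, arXiv:2606.18006.
9. F. Shi, W. Wang, G. Yang, *Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension*, arXiv:2612.03707.
10. Ya. I. Kanel', *Solvability in the large of a system of reaction-diffusion equations with the balance condition*, Differential Equations 26 (1990), 331–339.
11. K. Fellner, J. Morgan, B. Q. Tang, *Global classical solutions to quadratic systems with mass control in arbitrary dimensions*, arXiv:1808.01315.
12. S. N. Kruzhkov, *A priori estimate for the derivative of a solution of a parabolic equation and certain of its applications*, Dokl. Akad. Nauk SSSR 170 (1966), 501–504.
13. A. Brandt, *Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle*, Israel J. Math. 7 (1969), 254–262.
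14. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
15. W. Jäger, S. Luckhaus, *On explosions of solutions to a system of partial differential equations modelling chemotaxis*, Trans. Amer. Math. Soc. 329 (1992), 819–824.
16. H. Amann, *Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems*, Differential Integral Equations 3 (1990), 13–75.
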